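\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Art}{\operatorname{Art}}
\newcommand{\At}{\widetilde A}

\begin{document}

\title{Artin groups and mapping class groups need not be Helly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\geqslant 7$ the Artin group of type $\At_n$ does not act geometrically on any proper injective metric space. In particular, not every Artin group is Helly. The same conclusion holds for every finite-index subgroup of the mapping class group of a surface of genus at least three. Both results come from a new restriction on the way flats can branch in a proper injective space.
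\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and the Main Theorem}
A long-standing aim in the study of Artin groups is to find a form of non-positive curvature shared by all of them. The first candidate was a \emph{geometric} (proper, cocompact and isometric) action on a CAT(0) space. A recent preprint \cite{OAI} rules this out by an example with $116$ generators.

Huang and Osajda pursued combinatorial candidates instead. They proved that Artin groups of large type are systolic \cite{HO20}. Systolic groups do not contain $\Z^3$ \cite{JS}, so a different notion is needed in higher dimension. A connected graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex, and a group is \emph{Helly} if it acts geometrically on such a graph. The following groups are known to be Helly:
\begin{enumerate}
\item Artin groups of type FC, which include the spherical and the right-angled ones \cite{HO21};
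\item weak Garside groups of finite type \cite{HO21};
\item hyperbolic groups and cocompactly cubulated groups \cite{CCGHO}.
\end{enumerate}
Like systolic groups, Helly groups are biautomatic and have $EZ$-boundaries. They also act geometrically on proper injective metric spaces. These facts are due to Chalopin, Chepoi, Genevois, Hirai and Osajda \cite{CCGHO}, who ask whether Artin groups and mapping class groups are Helly, or virtually so.

There has been good evidence for a positive answer. Haettel, Hoda and Petyt \cite{HHP} proved that mapping class groups act properly and coboundedly on injective spaces, with no claim that these spaces are locally compact. Haettel \cite{Ha} found injective metrics on complexes associated with the affine Artin groups of types $\At_n$ and $\widetilde C_n$. We show that the answer is nevertheless negative.

For $n\geqslant 2$, the Artin group $\Art(\At_n)$ has generators $s_i$, $i\in\Z/(n+1)$. Its relations are $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$, and $s_is_j=s_js_i$ for $j\neq i\pm1$. By a \emph{surface} we mean a closed connected oriented surface with finitely many (possibly zero) punctures. The two cases of the following result are Theorem~\ref{t:artin} and Theorem~\ref{t:mcg} below.

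\begin{maintheorem}
Let $G$ be either
\begin{enumerate}
\item the Artin group $\Art(\At_n)$ with $n\geqslant 7$, or
\item a finite-index subgroup of the mapping class group of a surface of genus at least three.
\end{enumerate}
Then $G$ does not act geometrically on a proper injective metric space. In particular, $G$ is not Helly.
\end{maintheorem}

The closest earlier result is due to Hoda \cite{Ho}, who characterized the crystallographic Helly groups and deduced that the $(3,3,3)$ triangle Coxeter group is not Helly. His obstruction also excludes proper cobounded actions on injective spaces, so by \cite{HHP} it does not apply to our groups. Hughes and Valiunas \cite{HV} constructed a hierarchically hyperbolic group which is not biautomatic, and hence not Helly. Case (2) is a counterpart of the theorem of Kapovich--Leeb \cite{KL} and Bridson \cite{Br} that these mapping class groups are not CAT(0).

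We do not decide whether $\Art(\At_n)$ is virtually Helly, whether it is Helly for $2\leqslant n\leqslant 6$, or whether all Artin groups of large type are Helly.

\subsection{Comments on the proof}
Let $G$ act geometrically on a proper injective space. Translation length gives a norm on each free abelian subgroup. If the subgroup has finite index in its centralizer, then the unit ball is a cube; this is Hoda's argument. We study what happens when such flats branch in a tree-like way along a common hyperplane, and we prove two facts in Section~\ref{s:branch}.
\begin{enumerate}
\item In the coordinates of the cube, the hyperplane has equation $x_i=0$ or $x_i=\pm x_j$.
\item Each coordinate absent from this equation extends to a real-valued homomorphism on the centralizer of the hyperplane.
\end{enumerate}
The hyperplanes in (1) also appear in the work of Miesch and Pav\'on \cite{MP} on gluing injective spaces. Statement (2) is the main new tool. It uses local compactness in an essential way: the homomorphism is an average of Busemann functions over a compact space.

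The group $\Art(\At_n)$ has finite index in the mapping class group of a punctured sphere. So in both cases we can apply (1) and (2) to the flats spanned by commuting Dehn twists (Section~\ref{s:twists}). The norm may or may not have a corner at a given twist. If many disjoint curves give corners, then these curves acquire a canonical cyclic order, and we get a contradiction by permuting them. If there is no corner, then the derivative of the norm respects lantern relations. In genus at least three this is impossible, for the same reason as in \cite{Br} (Section~\ref{s:mcg}).

In genus zero the lantern relations can be satisfied. There they imply that a certain large sphere is covered by pairwise intersecting balls far from its center. The Helly property contracts the sphere inside these balls, whereas the Deligne complex shows that no such contraction exists (Section~\ref{s:artin}).

\subsection{Some consequences of the Main Theorem}
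\begin{cor}\
\begin{enumerate}
\item For $N\geqslant 9$, neither the braid group on $N$ strands modulo its center nor the mapping class group of the sphere with $N+1$ punctures is Helly.
\item A standard parabolic subgroup of a Helly Artin group need not be Helly, even if it is a direct factor.
\item There are torsion-free groups that act properly and coboundedly on an injective metric space, but do not act geometrically on a proper one.
\end{enumerate}
\end{cor}

\noindent(1) Both groups contain $\Art(\At_{N-2})$ with finite index \cite{CC}. In contrast, the braid groups themselves are Helly \cite{HO21}.

\medskip\noindent(2) The Artin group $\Art(\At_n)\times\Z$ has finite index in the spherical Artin group of type $B_{n+1}$ \cite{KP}, so it is Helly by \cite{HO21}.

\medskip\noindent(3) By \cite{HHP}, all the groups in the Main Theorem act properly and coboundedly on injective spaces, and $\Art(\At_n)$ is torsion-free. In particular, in genus at least three the injective spaces of \cite{HHP} cannot be replaced by proper ones.

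\section{Injective spaces and abelian subgroups}
We write $B(p,r)$ for a closed ball.

\begin{definition}
A metric space is \emph{injective} if every family of balls $B(p_i,r_i)$ with $d(p_i,p_j)\leqslant r_i+r_j$ for all $i,j$ has a common point.
\end{definition}

A $1$-Lipschitz retract of an injective space is injective. We use the following results of Lang \cite[Propositions 3.1, 3.7 and 3.8]{La}, stated for a space that is its own injective hull.

\begin{lemma}\label{l:lang}
Let $X$ be injective.
\begin{enumerate}
\item Let $\mathcal F$ be the set of functions $f\colon X\to\R$ with $f(p)+f(q)\geqslant d(p,q)$ for all $p,q$. There is an $\operatorname{Isom}(X)$-equivariant map $\Pi\colon\mathcal F\to X$ such that $\Pi(d(p,\cdot))=p$ and $d(\Pi f,\Pi f')\leqslant\sup|f-f'|$.
\item There is a continuous map $\sigma\colon X\times X\times[0,1]\to X$ such that $\sigma(p,p',\cdot)$ is a geodesic from $p$ to $p'$ and, for all $q\in X$,
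\[
d(\sigma(p,p',u),q)\leqslant(1-u)\,d(p,q)+u\,d(p',q).
\]
\end{enumerate}
\end{lemma}

\emph{For the rest of the paper, $G$ is a group acting geometrically on a proper injective space $X$.} Put $\|g\|=\lim_k d(p,g^kp)/k$. This number does not depend on $p$, is invariant under conjugation, and is at most $d(p,gp)$. If $A\leqslant G$ is free abelian of finite rank, then $\|\cdot\|$ extends to a seminorm on $V_A=A\otimes\R$, where we use additive notation. Let
\[
\Min(A)=\{p\in X: d(p,ap)=\|a\|\text{ for all }a\in A\}.
\]
The next statement is a form of the flat torus theorem; compare \cite{DL}.

\begin{prop}\label{p:min}
The space $\Min(A)$ is nonempty, proper and injective, and the centralizer $C$ of $A$ in $G$ acts on it geometrically. The seminorm $\|\cdot\|$ is a norm on $V_A$.
\end{prop}

\begin{proof}
For a seminorm $N$ on $V_A$, let $Y_N$ be the set of $p\in X$ with $d(p,ap)\leqslant N(a)$ for all $a\in A$. It is closed and $C$-invariant. Suppose that $d(p,ap)-N(a)$ is bounded above on $A$ for one $p$, hence for every $p$. Then
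\[
f_p(q)=\sup_{a\in A}\big(d(ap,q)-N(a)\big)
\]
is finite and at least $d(p,q)$, so $f_p\in\mathcal F$. The map $p\mapsto f_p$ is $1$-Lipschitz and $A$-equivariant, and $|f_{ap}-f_p|\leqslant N(a)$. If $p\in Y_N$, then $f_p=d(p,\cdot)$. Thus $p\mapsto\Pi f_p$ is a $1$-Lipschitz retraction of $X$ onto $Y_N$.

Fix a norm $|\cdot|$ on $V_A$. The function $a\mapsto d(p,ap)$ is Lipschitz, and it is asymptotic to $\|a\|$ along each rational ray. Rational directions are dense in the compact unit sphere, so $d(p,ap)=\|a\|+o(|a|)$. Hence the previous paragraph applies to $N_k=\|\cdot\|+|\cdot|/k$, and there are points $p_k\in Y_{N_k}$.

Choose $g_k\in G$ so that the sequence $g_kp_k$ is bounded. For each $a$ in a basis of $A$, the elements $g_kag_k^{-1}$ lie in a finite set, by properness. After passing to a subsequence they do not depend on $k$. Fixing one index $j$ of the subsequence, we have $g_j^{-1}g_k\in C$, and any accumulation point of $g_j^{-1}g_kp_k$ lies in $\Min(A)$. The same argument, applied to an arbitrary sequence in $\Min(A)$, shows that $C$ acts cocompactly on $\Min(A)$.

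Now the first paragraph applies to $N=\|\cdot\|$, so $\Min(A)$ is injective. Finally, by properness each $\|\cdot\|$-ball contains only finitely many elements of $A$, so $\|\cdot\|$ is a norm.
\end{proof}

Call a normed space \emph{cubical} if it has linear coordinates $x_1,\dots,x_k$ with $\|v\|=\max_i|x_i(v)|$. The $2k$ linear forms $\pm x_i$ are its \emph{facets}. They are the extreme points of the dual unit ball, so they depend only on the norm. The following is essentially contained in \cite{Ho}.

\begin{prop}\label{p:cube}
If $A$ has finite index in its centralizer, then $V_A$ is cubical.
\end{prop}

\begin{proof}
Let $y\in\Min(A)$. Choose $K$ such that $A$ is $K$-dense in $V_A$ and $Ay$ is $K$-dense in $\Min(A)$. Take finitely many $v_i\in V_A$ and $r_i\geqslant0$ with $\|v_i-v_j\|\leqslant r_i+r_j$. Given $m\geqslant 1$, choose $a_i\in A$ within $K$ of $mv_i$. The balls $B(a_iy,mr_i+K)$ have a common point in $\Min(A)$. So some $a\in A$ satisfies $\|a-mv_i\|\leqslant mr_i+3K$ for all $i$. Dividing by $m$ and passing to a limit gives a common point of the balls $B(v_i,r_i)$. By compactness the same holds for infinite families, so $V_A$ is injective. A finite-dimensional injective normed space is cubical, by Nachbin's theorem \cite{Na}.
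\end{proof}

\section{Branching flats}\label{s:branch}
In this section $A\leqslant G$ is free abelian of finite rank and $C$ is its centralizer. \emph{We assume that $C/A$ is virtually free and not virtually cyclic.}

An element $t\in C$ is \emph{transverse} if its image in $C/A$ has infinite order. In this case put $A_t=\langle A,t\rangle$ and $V_t=V_{A_t}$, so that $V_A$ is a hyperplane in $V_t$. The centralizer of the image of $t$ in $C/A$ is virtually cyclic. Hence $A_t$ has finite index in its centralizer in $G$, and $V_t$ is cubical.

Let $Y=\Min(A)$. Fix a transverse element $t$ and a point $y\in\Min(A_t)\subseteq Y$. Fix also a locally finite tree $\mathcal T$ on which $C/A$ acts geometrically, and a vertex $v\in\mathcal T$.

\begin{lemma}\label{l:neck}
For every $r$ there is $\kappa(r)$ with the following property. If $g,g',h\in C$ and $hv$ lies within $r$ of the segment $[gv,g'v]$, then every path in $Y$ from $gy$ to $g'y$ passes within $\kappa(r)$ of the orbit $Ahy$.
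\end{lemma}

\begin{proof}
Since $C$ acts geometrically on $Y$, there are elements $g=g_0,\dots,g_l=g'$ of $C$ such that the points $g_iy$ are uniformly close to the path and the elements $g_i^{-1}g_{i+1}$ lie in a fixed finite set. The sequence $g_iv$ has uniformly bounded steps, so it passes uniformly close to every point of $[gv,g'v]$. Thus some $d(g_iv,hv)$ is bounded in terms of $r$. Then $h^{-1}g_i$ lies in one of finitely many cosets of $A$, and this finite collection depends only on $r$.
\end{proof}

\subsection{The position of the hyperplane}
\begin{prop}\label{p:wall}
There are two distinct facets of $V_t$ that agree on $V_A$.
\end{prop}

The two facets may be opposite, in which case both vanish on $V_A$.

\begin{proof}
Let $\lambda$ be the linear form of norm one on $V_t$ with kernel $V_A$ and $\lambda(t)>0$. Then $|\lambda(w)|$ is the distance from $w$ to $V_A$. We claim that for each $w\in V_t$ with $\lambda(w)>0$ there is $h\in V_A$ such that
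\begin{equation}\label{e:gate}
\|w-h\|\leqslant\lambda(w)\qquad\text{and}\qquad\|h\|\leqslant\|w\|-\lambda(w).
\end{equation}
By rescaling and taking a limit, it is enough to prove this for $w\in A_t$, up to additive errors $O(1)$ that do not depend on $w$.

As $C/A$ is not virtually cyclic, some $g\in C$ moves the attracting end of $t$ in $\mathcal T$. The segments $[t^mv,gt^mv]$, $m\geqslant0$, then pass at bounded distance from $v$. Put $p=wy$, $p'=gwy$ and $s=\lambda(w)$. For $a\in A$ we have $d(p,ay)=\|w-a\|$. Since $g$ commutes with $a$, the number $d(p',ay)$ differs from $\|w-a\|$ by at most $d(y,gy)$. Consequently $p$ and $p'$ are at distance $s+O(1)$ from $Ay$ and at distance $\|w\|+O(1)$ from $y$, and $d(p,p')\leqslant 2s+O(1)$.

So, for a suitable constant $K$, the balls
\[
B(p,s+K),\qquad B(p',s+K),\qquad B(y,\|w\|-s)
\]
have a common point $o\in Y$. By Lemma~\ref{l:neck}, the union of geodesics in $Y$ from $p$ to $o$ and from $o$ to $p'$ contains a point at distance $O(1)$ from $ay$, for some $a\in A$. That point is at distance at least $s-O(1)$ from both $p$ and $p'$, so it is at distance $O(1)$ from $o$. Thus $h=a$ satisfies \eqref{e:gate} up to $O(1)$. This proves the claim.

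Choose the signs of the coordinates so that $\lambda=\sum c_ix_i$ with $c_i\geqslant0$. Then $\sum c_i=1$. Suppose that $0<c_j<1/2$ for some $j$. Let $w$ have $j$-th coordinate $-1$ and all other coordinates $1$, so that $s=\lambda(w)=1-2c_j>0$. Take $h$ as in \eqref{e:gate}. From $\lambda(w-h)=s\geqslant\|w-h\|$ and $c_j>0$ we get $x_j(w-h)=s$. Then $x_j(h)=-1-s$, which contradicts $\|h\|\leqslant 1-s$. Hence $\lambda=x_i$ or $\lambda=(x_i+x_j)/2$, and the proposition follows.
\end{proof}

\subsection{Extending facets to homomorphisms}
\begin{prop}\label{p:hom}
Let $x$ be a facet of $V_t$, and suppose that no other facet has the same restriction to $V_A$. Then there is a homomorphism $\chi\colon C\to\R$ with the following property. For every transverse $t'\in C$, exactly one facet of $V_{t'}$ restricts to $x|_{V_A}$, and this facet agrees with $\chi$ on $A_{t'}$.
\end{prop}

\begin{proof}
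By Proposition~\ref{p:wall}, $V_A$ is defined by an equation that does not involve the coordinate $x$. So $V_A$ contains a vector at which $x$ is strictly larger than all other facets. After perturbing and rescaling, we may take this vector to be an element $z\in A$. Let $\ell=\|z\|=x(z)$. For $p,q\in Y$ define
\[
\beta(p,q)=\lim_{k\to+\infty}\big(d(p,z^kq)-k\ell\big),\qquad
\rho(p,q)=\beta(p,q)+\beta(q,p).
\]
The sequence in the limit is non-increasing and bounded below by $-d(p,q)$. The function $\beta$ is $C$-invariant, satisfies the triangle inequality, and vanishes on the diagonal. Thus $\rho$ is a $C$-invariant pseudometric with $\rho\leqslant2d$, and $\rho(p,zp)=0$ for all $p$.

If $t'$ is transverse, $y'\in\Min(A_{t'})$ and $w\in A_{t'}$, then
\begin{equation}\label{e:deriv}
\beta(y',wy')=\lim_k\big(\|kz+w\|-k\ell\big)=\max_{x'}x'(w),
\end{equation}
where $x'$ runs over the facets of $V_{t'}$ with $x'(z)=\ell$. For $t'=t$ the only such facet is $x$. Hence $\rho(y,wy)=0$ for all $w\in A_t$.

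\medskip\noindent\emph{Step 1: for all $p,q\in Y$ there is $p^*\in Y$ with $\rho(p,p^*)=0$ and $d(p^*,q)\leqslant\rho(p,q)+\ell+1$.}

Replacing $p$ by some $z^jp$, we may assume $0\leqslant\beta(q,p)\leqslant\ell$. Then $\beta(p,q)\leqslant\rho(p,q)$. For large $k$ we have
\[
d(q,z^kp)\leqslant k\ell+\ell+1,\qquad d(q,z^{-k}p)\leqslant k\ell+\rho(p,q)+1.
\]
So the balls $B(z^kp,k\ell)$, $B(z^{-k}p,k\ell)$ and $B(q,\rho(p,q)+\ell+1)$ have a common point $p^*\in Y$. By monotonicity of the sequences defining $\beta$, we get $\beta(p^*,p)\leqslant0$ and $\beta(p,p^*)\leqslant0$.

\medskip\noindent\emph{Step 2: $\rho$ is bounded.}

Let $Z=\{p\in Y:\rho(p,y)=0\}$. The function $\rho(\cdot,y)$ is a limit of sums of distance functions and constants. By Lemma~\ref{l:lang}(2), applied to $Y$, the set $Z$ is therefore path-connected.

Fix $h\in C$. For every $m\in\Z$ we have $\rho(y,ht^my)=\rho(y,hy)$. By Step 1, the points $ht^my$ lie within $K_h=\rho(y,hy)+\ell+1$ of $Z$. So for $m>0$ we can join $ht^{-m}y$ to $ht^my$ by a path that lies in $Z$, except for two end segments of length at most $K_h$.

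Let $r$ be the distance from $v$ to the axis of $t$. Then $hv$ lies within $r$ of $[ht^{-m}v,ht^mv]$. By Lemma~\ref{l:neck}, our path passes within $\kappa(r)$ of $ahy$ for some $a\in A$. For large $m$ this does not happen on the end segments, since $d(t^{\pm m}y,Ay)\to\infty$. Hence
\[
\rho(y,hy)=\rho(y,ahy)\leqslant2\kappa(r).
\]
This bound does not depend on $h$. As $C$ acts cocompactly on $Y$, the pseudometric $\rho$ is bounded.

\medskip\noindent\emph{Step 3: averaging.}

Let $\overline Y$ be the metric quotient of $(Y,\rho)$. By Steps 1 and 2 it is a continuous image of a closed ball of $Y$. Since $Y$ is proper, $\overline Y$ is compact. Its isometry group is then compact, so $C$ preserves a Borel probability measure $\mu$ on $\overline Y$.

For $q,q'\in Y$, the function $p\mapsto\beta(p,q')-\beta(p,q)$ is $1$-Lipschitz with respect to $\rho$. So we may define
\[
c(q,q')=\int_{\overline Y}\big(\beta(p,q')-\beta(p,q)\big)\,d\mu(p).
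\]
The function $c$ is $C$-invariant, and $c(q,q'')=c(q,q')+c(q',q'')$. It follows that $\chi(g)=c(q,gq)$ does not depend on $q$ and is a homomorphism. By the triangle inequality, $-\beta(q',q)\leqslant c(q,q')\leqslant\beta(q,q')$. Thus $|c-\beta|\leqslant\sup\rho<\infty$.

Consequently the maximum in \eqref{e:deriv} stays at bounded distance from the homomorphism $\chi$ on $A_{t'}$. So there is exactly one facet $x'$ of $V_{t'}$ with $x'(z)=\ell$, and it agrees with $\chi$. Taking $t'=t$ shows that $\chi=x$ on $A$. Finally, any facet of $V_{t'}$ that restricts to $x|_{V_A}$ takes the value $\ell$ at $z$, so it equals $x'$.
\end{proof}

\section{The norms for groups of Dehn twists}\label{s:twists}
In this section $S$ is a surface whose pants decompositions have at least two curves, and $G$ has finite index in $\Mod(S)$. Curves are essential, simple, closed, and taken up to isotopy. A \emph{multicurve} is a set of distinct disjoint curves. We write $\tau_\gamma$ for the Dehn twist about $\gamma$, and refer to \cite{FM} for standard facts.

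For a multicurve $Q$, the group $\langle\tau_\gamma:\gamma\in Q\rangle$ is free abelian with the twists as a basis. Its intersection $A_Q$ with $G$ has finite index in it. So $V_Q=V_{A_Q}$ is a normed space with basis $\{\tau_\gamma\}_{\gamma\in Q}$. The inclusions $V_{Q'}\subseteq V_Q$ for $Q'\subseteq Q$ are isometric, and so are the maps $V_Q\to V_{gQ}$ induced by $g\in G$. Facets of $V_Q$ will be called \emph{facets of $Q$}.

Suppose $R$ is obtained from a pants decomposition by deleting one curve. One component $L$ of $S\setminus R$ is a four-holed sphere or a one-holed torus, where punctures count as holes. The centralizer $C$ of $A_R$ consists of the elements of $G$ that fix each curve of $R$. Cutting along $R$ identifies a finite-index subgroup of $C/A_R$ with a finite-index subgroup of the pure mapping class group of $L$, which is $F_2$ or $\mathrm{SL}_2(\Z)$. So Section~\ref{s:branch} applies to $A_R$. For every curve $\gamma$ in $L$, some power $t$ of $\tau_\gamma$ is transverse, and $V_t=V_{R\cup\gamma}$.

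\subsection{Graphs of facets}
When $V_Q$ is cubical, we define a graph $\Lambda(Q)$. Its vertices are the facets of $Q$. Two distinct facets are joined by an edge labeled $\gamma\in Q$ if they agree on $V_{Q\setminus\gamma}$. Their difference is then a nonzero multiple of the coordinate function of $\tau_\gamma$. Since the coordinates of the cube are linearly independent, there is at most one $\gamma$-edge up to the symmetry $x\mapsto-x$.

\begin{lemma}\label{l:graph}
Let $Q'\subseteq Q$ be multicurves.
\begin{enumerate}
\item The space $V_Q$ is cubical, and $\Lambda(Q)$ has a $\gamma$-edge for each $\gamma\in Q$.
\item The facets of $Q'$ are the nonzero restrictions of the facets of $Q$.
\item Two facets of $Q$ with the same nonzero restriction to $V_{Q'}$ are joined in $\Lambda(Q)$ by a path with labels in $Q\setminus Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds for pants decompositions, by Proposition~\ref{p:wall}. So it suffices to assume (1) for $Q$ and to deduce (2), (3), and (1) for $Q'$.

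Identify $V_Q$ with the space of odd functions on the set of its facets, with the supremum norm. Let $\Lambda'$ be obtained from $\Lambda(Q)$ by deleting the edges with labels in $Q'$. By (1), the subspace $V_{Q'}$ consists of the odd functions that are constant on each component of $\Lambda'$. Such a function vanishes on each component $K$ with $K=-K$, and it takes an arbitrary pair of opposite values on each other pair of components $\pm K$. So $V_{Q'}$ is cubical, and its facets are the evaluations at the components $K\neq-K$. This gives (2) and (3).

Let $\gamma\in Q'$, and restrict the two ends of a $\gamma$-edge of $\Lambda(Q)$ to $V_{Q'}$. The restrictions are distinct. If both are nonzero, they span a $\gamma$-edge of $\Lambda(Q')$. If one is zero, then the other and its negative span a $\gamma$-edge.
\end{proof}

Taking $Q'=\{\delta\}$ in (2), we see that for every facet $x$ of $Q$ and every $\delta\in Q$,
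\begin{equation}\label{e:values}
x(\tau_\delta)\in\{0,\pm\|\tau_\delta\|\}.
\end{equation}

\subsection{Splitting a facet}
\begin{definition}
Let $Q\cup\gamma$ be a multicurve with $\gamma\notin Q$. The curve $\gamma$ \emph{splits} a facet $\varphi$ of $Q$ if $\varphi$ is the restriction of two distinct facets of $Q\cup\gamma$. We say that $\gamma$ \emph{splits a curve} $\delta$ if it splits the facets of $\{\delta\}$.

Two curves $\gamma,\gamma'$ are \emph{exchangeable over $Q$} if there is a multicurve $R\supseteq Q$, containing neither of them, such that $R\cup\gamma$ and $R\cup\gamma'$ are pants decompositions.
\end{definition}

Thus $\gamma$ splits $\delta$ exactly when the unit ball of $V_{\{\gamma,\delta\}}$ has a corner in the direction of $\tau_\delta$.

\begin{lemma}\label{l:exchange}
Let $\varphi$ be a facet of $Q$.
\begin{enumerate}
\item Let $P\supseteq Q$ be a multicurve and $\gamma\in P\setminus Q$. Then $\gamma$ splits $\varphi$ if and only if both ends of some $\gamma$-edge of $\Lambda(P)$ restrict to $\varphi$.
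\item If $\gamma$ and $\gamma'$ are exchangeable over $Q$, then $\gamma$ splits $\varphi$ if and only if $\gamma'$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:graph}(2), the curve $\gamma$ splits $\varphi$ if and only if there are two facets of $P$ that restrict to $\varphi$ and differ on $\tau_\gamma$. Two such facets are joined by a path with labels outside $Q$. All vertices of this path restrict to $\varphi$, and the path must contain a $\gamma$-edge. Conversely, the ends of a $\gamma$-edge differ on $\tau_\gamma$. This proves (1).

Let $R$ be as in the definition. By (1), the curve $\gamma$ splits $\varphi$ if and only if it splits some facet of $R$ restricting to $\varphi$, and likewise for $\gamma'$. By Proposition~\ref{p:hom}, a facet of $R$ that is not split by one of $\gamma,\gamma'$ is not split by the other. This proves (2).
\end{proof}

We will use the standard \emph{pentagon} in a five-holed sphere. Place the holes $h_0,\dots,h_4$ in this order along an equator, and let $\gamma_j$ enclose $h_{2j}$, $h_{2j+1}$ and the equatorial arc between them, with indices modulo $5$. Then $\{\gamma_j,\gamma_{j+1}\}$ is a pants decomposition of the five-holed sphere for each $j$. So $\gamma_{j-1}$ and $\gamma_{j+1}$ are exchangeable over any multicurve consisting of $\gamma_j$ and curves outside the five-holed sphere or on its boundary.

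\begin{lemma}\label{l:side}
Let $\delta$ be a curve, and let $W$ be a component of $S\setminus\delta$ of genus zero or of genus at least two. If one curve in $W$ splits $\delta$, then all curves in $W$ do.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:exchange}(2), it suffices to connect any two curves in $W$ by a sequence of exchanges over $\{\delta\}$.

Let $W$ have genus zero. If $W$ has four holes, any two curves in it are exchangeable. If it has more, its curve complex is connected, so we only need to connect disjoint curves. Extending them to a pants decomposition, we reduce to two curves on the boundary of one pair of pants. These are the curves $\gamma_0,\gamma_1$ of a pentagon, and $\gamma_0,\gamma_2,\gamma_4,\gamma_1$ is a sequence of exchanges.

Let $W$ have genus at least two. Any two nonseparating curves of $W$ are joined by a sequence in which consecutive curves meet once \cite[Lemma 4.5]{FM}. Two curves meeting once fill a one-holed torus, so they are exchangeable. If $\gamma$ separates $W$, choose a side of $\gamma$ of positive genus and a nonseparating arc in that side with both ends on $\gamma$. The curve and the arc determine a pair of pants; call its other two boundary circles $e,e'$. Together with a pair of pants on the other side of $\gamma$, it forms a four-holed sphere. A curve in this sphere that separates $e$ from $e'$ is nonseparating in $W$ and exchangeable with $\gamma$.
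\end{proof}

Suppose that $\eta\neq\delta$ is disjoint from $\delta$ and does not split $\delta$. There is then a unique facet of $\{\delta,\eta\}$ with value $\|\tau_\delta\|$ on $\tau_\delta$. Let $x_\delta(\eta)$ be its value on $\tau_\eta$. Put also $x_\delta(\delta)=\|\tau_\delta\|$. Note that $x_{g\delta}(g\eta)=x_\delta(\eta)$ for $g\in G$.

\begin{lemma}\label{l:lantern}
Let $W$ be a component of $S\setminus\delta$ in which no curve splits $\delta$. Let $L\subseteq W$ be a four-holed sphere whose holes are punctures or curves, possibly including $\delta$. Let $M_L$ be generated by the twists about the curves in $L$ and in $\partial L$. Then there is a homomorphism $\chi\colon M_L\cap G\to\R$ such that
\[
\chi(\tau_\eta^k)=k\,x_\delta(\eta)
\]
whenever $\eta$ is a curve in $L$ or in $\partial L$ and $\tau_\eta^k\in G$.
\end{lemma}

\begin{proof}
Extend $\partial L\cup\delta$ to a multicurve $R$ whose complement consists of $L$ and pairs of pants. Choose a curve $\gamma$ in $L$ and a facet $x$ of $R\cup\gamma$ with $x(\tau_\delta)=\|\tau_\delta\|$. By Lemma~\ref{l:exchange}(1), $x$ is not an end of a $\gamma$-edge. So Proposition~\ref{p:hom} gives a homomorphism $\chi$ on the centralizer of $A_R$, which contains $M_L\cap G$. For each curve $\gamma'$ in $L$, it agrees on $A_{R\cup\gamma'}$ with a facet taking the value $\|\tau_\delta\|$ on $\tau_\delta$. By Lemma~\ref{l:graph}(2), this facet takes the value $x_\delta(\eta)$ on $\tau_\eta$ for $\eta\in\partial L\cup\gamma'$.
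\end{proof}

Recall the lantern relation \cite[Proposition 5.1]{FM}. If $b_0,\dots,b_3$ are the holes of $L$, then there are curves $e_1,e_2,e_3$ in $L$ with
$\tau_{b_0}\tau_{b_1}\tau_{b_2}\tau_{b_3}=\tau_{e_1}\tau_{e_2}\tau_{e_3}$,
where the twist about a puncture is trivial. We say that a function $x$ on curves satisfies the \emph{lantern equation} if
\begin{equation}\label{e:lantern}
x(b_0)+x(b_1)+x(b_2)+x(b_3)=x(e_1)+x(e_2)+x(e_3),
\end{equation}
with the convention that $x$ vanishes on punctures.

\subsection{Cyclic orders}
A multicurve $Q$ with $|Q|\geqslant3$ is \emph{tight} if each of its curves splits all the others. Let $\overline\Lambda(Q)$ be the quotient of $\Lambda(Q)$ by $x\mapsto-x$. It has $|Q|$ vertices, and one edge for each curve of $Q$.

\begin{lemma}\label{l:cycle}
If $Q$ is tight, then $\overline\Lambda(Q)$ is a cycle. If $Q\cup\gamma$ is also tight, then $\overline\Lambda(Q)$ is obtained from $\overline\Lambda(Q\cup\gamma)$ by contracting the $\gamma$-edge, and the resulting vertex is the unique pair of opposite facets of $Q$ split by $\gamma$.
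\end{lemma}

\begin{proof}
Let $k=|Q|$ and $\delta\in Q$. The set $\Phi_\delta$ of facets $x$ with $x(\tau_\delta)=\|\tau_\delta\|$ contains at most one facet from each opposite pair. By Lemma~\ref{l:exchange}(1), it contains both ends of an $\eta$-edge for every $\eta\in Q\setminus\delta$. The differences along these $k-1$ edges are linearly independent, so the edges form a forest. Hence $|\Phi_\delta|=k$, and the edges form a spanning tree of $\Phi_\delta$. Thus deleting any one edge of $\overline\Lambda(Q)$ leaves a spanning tree, and so $\overline\Lambda(Q)$ is a cycle.

The same argument shows that no facet of $Q\cup\gamma$ vanishes on $\tau_\delta$. So restriction maps the facets of $Q\cup\gamma$ onto those of $Q$. It identifies exactly the ends of the $\gamma$-edges, and it preserves the labels of the other edges.
\end{proof}

\section{Mapping class groups in genus at least three}\label{s:mcg}
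Let $S$ have genus $g\geqslant3$, and keep the assumptions of Section~\ref{s:twists}. Passing to a further finite-index subgroup, we assume that $G$ is normal in $\Mod(S)$.

\begin{lemma}\label{l:nonsep}
A nonseparating curve $\delta$ is split by every other curve disjoint from it.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{l:side}, no curve splits $\delta$. Let $M$ be the stabilizer of $\delta$ in $\Mod(S)$. The function $x_\delta$ is invariant under $M\cap G$. Let $\bar x$ be its average over the finite group $M/(M\cap G)$. Then $\bar x$ is $M$-invariant and $\bar x(\delta)=\|\tau_\delta\|>0$.

Since $g\geqslant3$, there is a four-holed sphere $L$ with connected complement and with boundary curves $b_0=\delta,b_1,b_2,b_3$. We claim that $\bar x$ satisfies \eqref{e:lantern} for $L$. Fix $m\in M$. Applying Lemma~\ref{l:lantern} to $mL$ and conjugating by $m$, we get a homomorphism $\chi_m\colon M_L\cap G\to\R$ with $\chi_m(\tau_\eta^k)=k\,x_\delta(m\eta)$. By the transfer, the average of the conjugates of $\chi_m$ under $M_L/(M_L\cap G)$ extends to a homomorphism $M_L\to\R$. Its value on $\tau_\eta$ is the average of $x_\delta(mu\eta)$ over $u\in M_L/(M_L\cap G)$. So this function of $\eta$ satisfies \eqref{e:lantern}. Averaging over $m$ proves the claim.

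The six curves $b_1,b_2,b_3,e_1,e_2,e_3$ are nonseparating in $S\setminus\delta$. Hence they lie in one $M$-orbit, and $\bar x$ takes the same value on all of them. Now \eqref{e:lantern} gives $\bar x(\delta)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{t:mcg}
If $S$ has genus at least three, then no finite-index subgroup of $\Mod(S)$ acts geometrically on a proper injective space.
\end{theorem}

\begin{proof}
Suppose that there is such an action. Build $S$ from a five-holed sphere as follows. Glue $h_0$ to $h_2$, and attach along $h_1,h_3,h_4$ a connected surface of genus $g-3$ that has three boundary components and carries all the punctures. Let $Q=\{h_1,h_3,h_4\}$, and let $\gamma_0,\dots,\gamma_4$ be the pentagon. Within the five-holed sphere, each $\gamma_j$ has a curve of $Q$ on either side. So the $\gamma_j$ are nonseparating in $S$, as are the curves of $Q$. By Lemma~\ref{l:nonsep}, the multicurves $Q_j=Q\cup\{\gamma_j,\gamma_{j+1}\}$ are tight.

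The curves $\gamma_j$ and $\gamma_{j+2}$ are exchangeable over $Q\cup\gamma_{j+1}$, so they split the same pair of its facets. By Lemma~\ref{l:cycle}, the $5$-cycles $\overline\Lambda(Q_j)$ and $\overline\Lambda(Q_{j+1})$ arise by inserting an edge at the same vertex of the $4$-cycle $\overline\Lambda(Q\cup\gamma_{j+1})$. Thus, as an edge-labeled graph, $\overline\Lambda(Q_{j+1})$ is obtained from $\overline\Lambda(Q_j)$ by renaming $\gamma_j$ as $\gamma_{j+2}$. Five such steps change the two labels outside $Q$ as follows:
\[
(\gamma_0,\gamma_1)\to(\gamma_2,\gamma_1)\to(\gamma_2,\gamma_3)\to(\gamma_4,\gamma_3)\to(\gamma_4,\gamma_0)\to(\gamma_1,\gamma_0).
\]
So $\overline\Lambda(Q_0)$ has an automorphism that exchanges two edges and preserves each of the other three. A $5$-cycle has no such automorphism.
\end{proof}

\section{Artin groups of type $\At_n$}\label{s:artin}
Let $G=\Art(\At_n)$ with $n\geqslant7$, and suppose that $G$ acts geometrically on a proper injective space $X$. Put $I=\Z/(n+1)$. For $J\subsetneq I$ let $G_J=\langle s_i:i\in J\rangle$.

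Let $S$ be the Riemann sphere punctured at $0$, $\infty$ and the $(n+1)$-st roots of unity. The roots of unity divide the unit circle into arcs indexed by $I$. Sending $s_i$ to the half twist along the $i$-th arc embeds $G$ as a finite-index subgroup of $\Mod(S)$ \cite{KP,CC}. So Section~\ref{s:twists} applies.

If $J\subsetneq I$ is a nonempty interval, let $\delta_J$ be the boundary of a disk neighborhood of the union of its arcs. We call this disk the \emph{inside} of $\delta_J$. The group $G_J$ is the braid group of the inside. It contains the twists about all curves there, and $\tau_{\delta_J}$ lies in its center. Write $c_i=\delta_{\{i\}}$. The curves $c_i$ lie in one $G$-orbit, whose members we call \emph{elementary}. The curves inside $\delta_J$ that enclose exactly two punctures are elementary and form one $G_J$-orbit.

\subsection{The norm near a generator}
\begin{lemma}\label{l:smooth}
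No curve splits an elementary curve.
\end{lemma}

\begin{proof}
Otherwise $c_2$ splits $c_0$, by Lemma~\ref{l:side}. Since $n\geqslant7$, the interval $\{0,\dots,6\}$ is a proper subset of $I$. Its braid group realizes all permutations of $Q=\{c_0,c_2,c_4,c_6\}$. So $Q$ is tight, and every permutation of $Q$ induces an isometry of $V_Q$. Then every permutation of the edges of the $4$-cycle $\overline\Lambda(Q)$ comes from an automorphism of that cycle, which is false.
\end{proof}

Thus $x_c(\eta)$ is defined whenever $c$ is elementary and $\eta$ is disjoint from $c$.

\begin{lemma}\label{l:sign}
Let $J\subsetneq I$ be a nonempty interval.
\begin{enumerate}
\item If $i\notin J$ and $i$ is not adjacent to $J$, then $x_{c_i}(\delta_J)=0$.
\item For $i\in J$, the number $x_{c_i}(\delta_J)$ is nonzero and does not depend on $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with an observation. Let $x$ be a function defined on $\delta_J$ and on the curves inside it. Suppose that $x$ satisfies the lantern equations for all four-holed spheres inside $\delta_J$, and vanishes on the curves enclosing two punctures. Then $x(\delta_J)=0$. Indeed, a curve enclosing at least three punctures is the outer boundary of a lantern whose other six terms enclose fewer punctures, so we can use induction.

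(1) Let $c,c'$ be distinct disjoint elementary curves. The multicurve $\{c,c'\}$ has two pairs of opposite facets. By \eqref{e:values} and Lemma~\ref{l:smooth}, exactly one pair is nonzero on $\tau_c$, and exactly one is nonzero on $\tau_{c'}$. These pairs differ, since no facet is identically zero. So $x_c(c')=0$. By Lemma~\ref{l:lantern}, the function $x_{c_i}$ satisfies the lantern equations inside $\delta_J$, and the observation gives (1).

(2) The number does not depend on $i$, because $G_J$ fixes $\delta_J$ and the $c_i$ with $i\in J$ lie in one $G_J$-orbit. If $|J|=1$, it equals $\|\tau_{c_i}\|>0$.

Let $|J|\geqslant2$, put $\delta=\delta_J$, and suppose that the number is zero. Then $x_c(\delta)=0$ for every curve $c$ inside $\delta$ that encloses two punctures. So the only pair of facets of $\{c,\delta\}$ that is nonzero on $\tau_c$ vanishes on $\tau_\delta$. Hence $c$ does not split $\delta$, and $x_\delta(c)=0$. By Lemma~\ref{l:side}, no curve inside $\delta$ splits $\delta$. By Lemma~\ref{l:lantern} the observation applies to $x_\delta$. It gives $\|\tau_\delta\|=0$, a contradiction.
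\end{proof}

\begin{prop}\label{p:center}
There are elements $z_J$ in the center of $G_J$, for $\emptyset\neq J\subsetneq I$, an integer $N\geqslant1$ and a number $\varepsilon>0$ such that
\begin{equation}\label{e:short}
\|N\tau_{c_i}-z_J\|\leqslant N\|\tau_{c_i}\|-2\varepsilon\qquad\text{whenever } i\in J.
\end{equation}
\end{prop}

\begin{proof}
For an interval $K$, let $\epsilon_K=\pm1$ be the sign of the number in Lemma~\ref{l:sign}(2). Let $z_J$ be the product of the elements $\tau_{\delta_K}^{\epsilon_K}$ over the maximal intervals $K$ of $J$.

Let $i\in J$, and consider the multicurve formed by $c_i$ and these $\delta_K$. By Lemma~\ref{l:smooth} it has exactly one facet $x$ with $x(\tau_{c_i})=\|\tau_{c_i}\|$, namely the one with values $x_{c_i}$. By Lemma~\ref{l:sign}, $x(z_J)>0$. For all large $N$ we have $\|N\tau_{c_i}-z_J\|=N\|\tau_{c_i}\|-x(z_J)$. There are only finitely many pairs $(i,J)$.
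\end{proof}

\subsection{The Deligne complex}
Let $D$ be the geometric realization of the poset of cosets $gG_J$, $J\subsetneq I$, ordered by inclusion. It is contractible. Indeed, it is homotopy equivalent to the universal cover of the associated hyperplane complement \cite{CD}, and this complement is aspherical in type $\At_n$ \cite{Ok}. We also use that $G$ is torsion-free, and that $G_J\cap G_K=G_{J\cap K}$ \cite{vdL}.

Let $b\in D$ be the vertex $G_\emptyset=\{1\}$. Its link $\Sigma$ is the realization of the poset of nonempty proper subsets of $I$, which is an $(n-1)$-sphere. Since $H_n(D)=0$, the boundary map
\[
\Z\cong H_n(D,D\setminus b)\longrightarrow H_{n-1}(D\setminus b)
\]
is injective. It sends a generator to $[\Sigma]$. Therefore
\begin{equation}\label{e:essential}
\text{the inclusion }\Sigma\to D\setminus b\text{ is not null-homotopic.}
\end{equation}
Let $D_J$ be the subcomplex spanned by the cosets contained in $G_J$. It is a cone with apex $G_J$. For $J\neq\emptyset$, the straight-line contraction to the apex shows that $D_J\setminus b$ is contractible too.

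Let $\Delta$ be the simplicial complex whose simplices are all the nonempty finite subsets of $G$. As $G$ is torsion-free, it acts freely on the simplices of $\Delta$. Fix $y\in X$. By the \emph{size} of a simplex $F$ we mean the diameter of $Fy$. There are only finitely many $G$-orbits of simplices of size at most any given number.

\begin{lemma}\label{l:pi}
There is a continuous equivariant map $\pi\colon\Delta\to D$ that sends every simplex contained in $G_J$ into $D_J$. For each $r$, only finitely many simplices of size at most $r$ have $b$ in their image.
\end{lemma}

\begin{proof}
If a simplex lies in some coset $gG_J$ with $J\subsetneq I$, then it lies in a smallest one, and we assign to it the corresponding subcomplex $gD_J$. To any other simplex we assign $D$. These subcomplexes are contractible, and the assignment is equivariant and preserves inclusions. So we can define $\pi$ by induction on dimension, one orbit at a time, mapping each simplex into its assigned subcomplex.

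The image of a simplex is compact, so it contains finitely many translates of the vertex $b$. As $b$ has trivial stabilizer, the second statement follows.
\end{proof}

\subsection{Contracting a large sphere}
For each $m\geqslant1$ we define a map $f_m\colon\Sigma\to\Delta$. Subdivide $\Sigma$ so finely that every original barycentric coordinate varies by less than $1/m$ on each new simplex. Consider a vertex of the subdivision that has coordinates $(u_0,\dots,u_k)$ in the original simplex $J_0\subset\dots\subset J_k$. Send it to
\[
w=z_{J_0}^{\lfloor mu_0\rfloor}\cdots z_{J_k}^{\lfloor mu_k\rfloor}\in G_{J_k},
\]
and extend linearly. The factors commute, and at adjacent vertices their exponents differ by at most one. So the simplices in the image of $f_m$ have size bounded independently of $m$.

\begin{lemma}\label{l:null}
For large $m$, the map $\pi f_m$ misses $b$ and is null-homotopic in $D\setminus b$.
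\end{lemma}

\begin{proof}
Below, $O(1)$ denotes quantities bounded independently of $m$. Since $X$ is contractible, the map $g\mapsto gy$ extends to a continuous equivariant map $\phi\colon\Delta\to X$. Let $\ell$ be the common value of the numbers $\|\tau_{c_i}\|$, and consider the balls
\[
B_i=B\big(\tau_{c_i}^{Nm}y,\ m(N\ell-\varepsilon)\big),\qquad i\in I.
\]
Their centers are at distance at least $mN\ell$ from $y$. So all points of $U=\bigcup_iB_i$ are at distance at least $\varepsilon m$ from $y$.

Let $w$ be as above, and pick $i\in J_0$. The elements $\tau_{c_i},z_{J_0},\dots,z_{J_k}$ generate a free abelian group. Only finitely many such groups occur, and each has a nonempty minimal set by Proposition~\ref{p:min}. Hence, by \eqref{e:short},
\[
d(wy,\tau_{c_i}^{Nm}y)\leqslant m\sum_{j}u_j\,\|N\tau_{c_i}-z_{J_j}\|+O(1)\leqslant m(N\ell-2\varepsilon)+O(1).
\]
Every point of $\phi f_m(\Sigma)$ is at distance $O(1)$ from some such $wy$. So $\phi f_m(\Sigma)\subseteq U$ for large $m$.

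The same estimate shows that $z_{\{i,j\}}^my\in B_i\cap B_j$. As $X$ is injective, the balls $B_i$ have a common point. By Lemma~\ref{l:lang}(2), the geodesics $\sigma$ contract $U$ to this point within $U$. Thus $\phi f_m$ is null-homotopic in $U$.

Choose $r_0$ so that the open balls of radius $r_0$ about the points $gy$ cover $X$. This cover is locally finite. A subordinate partition of unity gives a continuous map $\psi\colon X\to\Delta$ that sends $p$ into the simplex $\{g:d(p,gy)<r_0\}$. For $u\in\Sigma$, all vertices $g$ of the simplices carrying $f_m(u)$ and $\psi\phi f_m(u)$ satisfy $d(gy,\phi f_m(u))=O(1)$.

Now follow the linear homotopy from $f_m$ to $\psi\phi f_m$ by the image under $\psi$ of the null-homotopy in $U$. This contracts $f_m$ through simplices of size $O(1)$ whose vertices $g$ satisfy $d(y,gy)\geqslant\varepsilon m-O(1)$. By Lemma~\ref{l:pi}, for large $m$ the images of these simplices under $\pi$ miss $b$.
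\end{proof}

\begin{theorem}\label{t:artin}
For $n\geqslant7$, the group $\Art(\At_n)$ does not act geometrically on a proper injective space.
\end{theorem}

\begin{proof}
Suppose that it does, and take $m$ as in Lemma~\ref{l:null}. Both $\pi f_m$ and the inclusion $\Sigma\to D\setminus b$ send each simplex $J_0\subset\dots\subset J_k$ into $D_{J_k}\setminus b$. These sets are contractible and increase with $J_k$. By induction on skeleta, the two maps are homotopic in $D\setminus b$. The first is null-homotopic by Lemma~\ref{l:null}, and the second is not by \eqref{e:essential}. This is a contradiction.
\end{proof}

Helly groups act geometrically on proper injective spaces \cite{CCGHO}, so Theorems~\ref{t:mcg} and~\ref{t:artin} complete the proof of the Main Theorem.

\end{document}
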